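\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}
\renewcommand{\theLemma}{\arabic{section}.\arabic{Lemma}}
\renewcommand{\theCorollary}{\arabic{section}.\arabic{Corollary}}
\renewcommand{\theProposition}{\arabic{section}.\arabic{Proposition}}
\renewcommand{\theDefinition}{\arabic{section}.\arabic{Definition}}
\renewcommand{\theExample}{\arabic{section}.\arabic{Example}}

\newcommand{\CS}{C_{\mathrm S}}
\newcommand{\RS}{R_{\mathrm S}}
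\newcommand{\RCO}{R_{\mathrm{CO}}}
\newcommand{\JW}{J_{\mathrm W,\lambda}}
\newcommand{\RZ}{\mathsf Z}
\newcommand{\RX}{\mathsf X}
\newcommand{\RY}{\mathsf Y}
\newcommand{\RF}{\mathsf F}
\newcommand{\RK}{\mathsf K}
\newcommand{\RW}{\mathsf W}
\newcommand{\RM}{\mathsf M}
\newcommand{\RG}{\mathsf G}
\newcommand{\RN}{\mathsf N}
\newcommand{\mcP}{\mathcal P}
\newcommand{\utag}[2]{\overset{\text{(#1)}}{#2}}

\title{On the Communication Complexity of Secret Key Agreement\\ via a Single Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For multiterminal secret key agreement with helpers, silent users and private randomization, Chan, Mukherjee, Kashyap and Zhou showed that attaining the secrecy capacity takes a discussion rate of at least a multivariate Wyner common information minus the capacity. We give a short proof of this bound in its full generality. One linear combination of conditional entropies is expanded by the chain rule along the public messages, the key and the source samples, and each resulting term is bounded in one line. Beyond basic properties of entropy, the proof needs only Fano's inequality and the compactness of a convex hull. We then recover the conditions for the optimality of omniscience without helpers, including the characterization for hypergraphical sources.
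\end{abstract}

\section{Introduction}
\label{sec:introduction}

This work concerns the public discussion needed for secret key agreement in the source model of \cite{csiszar04}, where some users may be helpers and some may be kept silent \cite{gohari10}. Each user sees one component of a memoryless source, and the active users must turn their observations into a common key hidden from a wiretapper. Write $\CS$ for the largest key rate, called the \emph{secrecy capacity}, and $\RS$ for the least discussion rate that attains it, called the \emph{communication complexity}. By \cite{csiszar04}, one way to attain $\CS$ is to let the active users first learn the whole source. The least rate $\RCO$ of such \emph{communication for omniscience} is thus an upper bound on $\RS$. To certify that this strategy is optimal, one needs a lower bound.

For two users, \cite{tyagi13} observed that a key of maximum rate, together with the discussion, leaves the observations nearly independent. The two must therefore have a total rate of at least Wyner's common information \cite{wyner75}. This was extended in \cite{MKS16} to a multi-letter bound for many users without private randomization. Chan, Mukherjee, Kashyap and Zhou then obtained the single-letter bound
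\begin{equation}
\RS\ \ge\ \JW(\RZ_U|\RZ_D)-I_\lambda(\RZ_U|\RZ_D)
\label{eq:intro}
\end{equation}
for the general model \cite[Theorem~6.1]{CMKZ}, where $I_\lambda$ is a fractional partition information equal to $\CS$ and $\JW$ is the associated common information. It is their main theorem, and their sufficient conditions for $\RS=\RCO$ derive from it.

The proof in \cite{CMKZ} goes through five lemmas. It establishes two data processing inequalities for $I_\lambda$ with correction terms (Lemma~6.1) and a Shearer-type inequality (Lemma~D.1). It then shows that the key exhausts $I_\lambda$ (Lemma~D.2), single-letterizes a multi-letter common information (Lemma~D.3), and proves a cardinality bound with a continuity statement (Lemma~D.4). Later, Chan \cite{chan19} recovered the bound, in the absence of untrusted helpers, from a more general converse for individual discussion rates. That route introduces an auxiliary rate vector and eliminates it by linear programming duality.

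Our point is that messages, key and source samples need not be treated by separate arguments. They are consecutive terms in the chain rule for one functional $\Phi$, and the term belonging to a source sample is directly bounded by the single-letter quantity in \eqref{eq:intro}. The contributions are:
\begin{enumerate}
\item A proof of \eqref{eq:intro}, under exactly the hypotheses of \cite{CMKZ}, in which one expansion of $\Phi$ does the work of the first four lemmas above. The fifth is reduced to the closedness of one set.
\item A derivation from it of the results of \cite{CMKZ} for the case without helpers or silent users, which were proved there by a separate argument relying on \cite{MKS16}.
\end{enumerate}

The theorems are not new, and several ingredients have precedents. In our notation, the interactive communication inequality of \cite{csiszar08} says that $\Phi$ of the discussion is non-negative. It is combined with Fano's inequality to bound the key length in \cite{narayan16}. The non-negativity of $I_\lambda$ is the fractional inequality of \cite{madiman10}. Differences of $I_\lambda$, which are closely related to $\Phi$, occur in \cite{CMKZ,chan19} and are telescoped over channel uses in \cite{gohari20}. Our auxiliary variable is that of \cite{wyner75}, also used in \cite{CMKZ}, and the convex hull description of common information goes back to \cite{witsenhausen76}. What we add is the single expansion that yields all the required inequalities together.

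The rest of the paper proceeds as follows:
\begin{itemize}
\item Section~\ref{sec:motivation} shows the idea on three users, and Section~\ref{sec:problem} fixes the model.
\item Section~\ref{sec:lowerbound} introduces $\Phi$ and states the general bound.
\item Section~\ref{sec:nohelper} applies it to the optimality of omniscience, and Section~\ref{sec:challenge} discusses its reach.
\end{itemize}
Appendix~\ref{app:main} contains the entire proof of the general bound. Appendix~\ref{app:nohelper} treats the applications.

\section{Motivation}
\label{sec:motivation}

The argument is easiest to see for a scheme with no randomization, no error and no leakage.

\begin{Example}
Let $\RZ_1,\RZ_2$ be independent uniform bits and $\RZ_3:=\RZ_1\oplus\RZ_2$. User $i\in V=\{1,2,3\}$ sees $n$ samples $\RZ_i^n$. Here $\CS=1/2$ and $\RCO=3/2$. Suppose that, after a discussion $\RF$, all users know a uniform key $\RK$ of $n/2$ bits that is independent of $\RF$. Put
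\[
\Phi(\RM|\RG):=H(\RM|\RG)-\frac12\sum_{i=1}^3H(\RM|\RG,\RZ_i^n).
\]
This obeys the chain rule because each of its terms does. As $\Phi(\RZ_V^n)=2n-3n/2$, we get
\[
\frac n2=\Phi(\RF)+\Phi(\RK|\RF)+\Phi(\RZ_V^n|\RF,\RK).
\]
For one message given the earlier ones, the subtracted term of its sender vanishes, and the other two cannot outweigh the leading term. Hence $\Phi(\RF)\ge0$. For the key, all three subtracted terms vanish, and so $\Phi(\RK|\RF)=n/2$. Nothing is left for the last term, which equals
\[
\frac12\Big[\sum_{i=1}^3H(\RZ_i^n|\RF,\RK)-H(\RZ_V^n|\RF,\RK)\Big].
\]
The observations are thus independent given $(\RF,\RK)$. Since each is a function of the other two, they are all determined by $(\RF,\RK)$. Therefore $H(\RF)\ge 2n-n/2=n\RCO$.
\end{Example}

For a general source, we simply continue the expansion through the last term, one sample at a time.

\section{Problem Formulation}
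\label{sec:problem}

We use the model of \cite{CMKZ}. Logarithms are to base $2$, and $I(\cdot\wedge\cdot)$ denotes mutual information.

\medskip\noindent\underline{User sets.}
The finite set $V$ of users contains a set $A$ of at least two \emph{active} users, a set $D\subseteq V\setminus A$ of \emph{untrusted} helpers, and a set $S\subsetneq A$ of \emph{silent} users. The source $\RZ_V=(\RZ_i\mid i\in V)$ has a finite alphabet.

\medskip\noindent\underline{Secret key agreement protocol.}
A \emph{scheme} specifies the following for each block length $n$.
\begin{itemize}
\item \textbf{Observation and randomization:} User $i$ holds $\RX_i:=(\RN_i,\RZ_i^n)$, where $\RZ_V^n=(\RZ_{V1},\dots,\RZ_{Vn})$ consists of i.i.d.\ copies of $\RZ_V$. The private randomizations $\RN_i$ are independent of each other and of $\RZ_V^n$. They are constant for $i\in S\cup D$, so we identify $\RX_D$ with $\RZ_D^n$.
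\item \textbf{Public discussion:} Finitely many finite-valued messages $\RF=(\RF_1,\dots,\RF_m)$ are broadcast in order. Message $\RF_j$ is a function of $(\RX_{i_j},\RF^{j-1})$ for a prescribed sender $i_j\in V\setminus S$.
\item \textbf{Key generation:} The key is a random variable $\RK$ with a finite alphabet $K$. For some functions $\theta_i$, it satisfies
\begin{align}
p_n&:=\Pr\big(\exists i\in A,\ \RK\ne\theta_i(\RX_i,\RF)\big)\to0,\label{eq:recover}\\
\epsilon_n&:=\tfrac1n\big[\log|K|-H(\RK|\RX_D,\RF)\big]\to0.\label{eq:secrecy}
\end{align}
\end{itemize}
The key rate of a scheme is $\liminf\frac1n\log|K|$. Its discussion rate is $\limsup\frac1n\log|F|$, where $F$ is the alphabet of $\RF$. The supremum of the key rates is $\CS$, and $\RS$ is the infimum of the discussion rates of \emph{$\CS$-achieving} schemes, those with key rate $\CS$.

For fixed $n$, the variable $\RN_i$ only selects one of finitely many tuples of encoding and decoding maps for user $i$. Replacing $\RN_i$ by that tuple, we may assume that it is finite-valued. All random variables below are finite-valued.

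\section{Single-Letter Lower Bound}
\label{sec:lowerbound}

\subsection{Fractional Partition Information}

A \emph{fractional partition} of a finite set $U$, $|U|\ge2$, assigns weights $\lambda(B)\ge0$ to the non-empty proper subsets $B$ of $U$ so that
\begin{equation}
\sum_{B\ni i}\lambda(B)=1\qquad\forall i\in U.
\label{eq:lambda}
\end{equation}
Its total weight $c:=\sum_B\lambda(B)$ is therefore at least $1$.

\begin{Definition}[\cite{CMKZ}]
For a random vector $\RX_U$ and a random variable $\RG$,
\begin{align}
I_\lambda(\RX_U|\RG)&:=H(\RX_U|\RG)-\sum_B\lambda(B)H(\RX_B|\RG,\RX_{U\setminus B}),\label{eq:I}\\
\JW(\RX_U|\RG)&:=\inf\big\{I(\RW\wedge\RX_U|\RG)\ \big|\ I_\lambda(\RX_U|\RG,\RW)=0\big\},\label{eq:J}
\end{align}
where $\RW$ may be jointly distributed with $(\RX_U,\RG)$ in any way.
\end{Definition}

Admitting $\RW$ with infinite alphabets cannot increase \eqref{eq:J}, so the bound below holds under that convention too.

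The proof uses \eqref{eq:I} with an arbitrary random variable $\RM$ in the first argument of each entropy:
\begin{equation}
\Phi(\RM|\RG):=H(\RM|\RG)-\sum_B\lambda(B)H(\RM|\RG,\RX_{U\setminus B}).
\label{eq:Phi}
\end{equation}
In particular, $\Phi(\RX_U|\RG)=I_\lambda(\RX_U|\RG)$.

\begin{Lemma}
\label{lem:Phi}
For any $\RX_U,\RG,\RM,\RM'$:
\begin{enumerate}
\item[(i)] $\Phi(\RM,\RM'|\RG)=\Phi(\RM|\RG)+\Phi(\RM'|\RG,\RM)$.
\item[(ii)] $\Phi(\RM|\RG)\ge0$ if $\RM$ is a function of $(\RG,\RX_i)$ for some $i\in U$.
\item[(iii)] $\Phi(\RM|\RG)\le I_\lambda(\RX_U|\RG)$. With $\RM$ constant, this gives $I_\lambda(\RX_U|\RG)\ge0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\subsection{General Lower Bound}

\begin{Theorem}[{\cite[Theorem~6.1]{CMKZ}}]
\label{thm:LB}
Let $V\setminus(D\cup S)\subseteq U\subseteq V\setminus D$. Let $\lambda$ be a fractional partition of $U$ such that $U\setminus B$ contains an active user whenever $\lambda(B)>0$. If $\CS=I_\lambda(\RZ_U|\RZ_D)$, then every $\CS$-achieving scheme satisfies
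\begin{equation}
\liminf_{n\to\infty}\frac1nH(\RF|\RZ_D^n)\ \ge\ \JW(\RZ_U|\RZ_D)-I_\lambda(\RZ_U|\RZ_D).
\label{eq:LB}
\end{equation}
\end{Theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Since $\log|F|\ge H(\RF|\RZ_D^n)$, the bound \eqref{eq:intro} on $\RS$ follows. Given $\RZ_D^n$, each message from $D$ is determined by the earlier messages. Hence \eqref{eq:LB} even bounds the rate of the messages sent from outside $D$.

\section{With No Helpers or Silent Users}
\label{sec:nohelper}

Throughout this section, $A=V$ and $S=D=\emptyset$. For a partition $\mcP$ of $V$ into at least two parts, let
\[
I_\mcP(\RZ_V):=\frac1{|\mcP|-1}\Big[\sum_{C\in\mcP}H(\RZ_C)-H(\RZ_V)\Big],
\qquad I(\RZ_V):=\min_\mcP I_\mcP(\RZ_V).
\]
The applications are phrased in terms of the following known facts, none of which enters the proof of Theorem~\ref{thm:LB}.

\begin{Proposition}
\label{pro:known}
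We have $\RS\le\RCO=H(\RZ_V)-\CS$ \textup{\cite{csiszar04}} and $\CS=I(\RZ_V)$ \textup{\cite{chan10}}. Among the partitions attaining $I(\RZ_V)$, one refines all the others \textup{\cite[Theorem~5.2]{chan15}}. It is called the fundamental partition and denoted by $\mcP^*$.
\end{Proposition}

Let $J_{\mathrm W,\mcP^*}(\RZ_V)$ be the infimum of $I(\RW\wedge\RZ_V)$ over all $\RW$ given which the variables $\RZ_C$, $C\in\mcP^*$, are mutually independent.

\begin{Corollary}[{\cite[Theorems~4.1 and~4.2]{CMKZ}}]
\label{cor:nohelper}
For every source,
\begin{equation}
\RS\ \ge\ J_{\mathrm W,\mcP^*}(\RZ_V)-I(\RZ_V)\ \ge\ \RCO-\sum_{C\in\mcP^*}H(\RZ_C|\RZ_{V\setminus C}).
\label{eq:nohelper}
\end{equation}
In particular, $\RS=\RCO$ if $H(\RZ_C|\RZ_{V\setminus C})=0$ for all $C\in\mcP^*$.
\end{Corollary}
\begin{proof}
See Appendix~\ref{app:nohelper}.
\end{proof}

A source is \emph{hypergraphical} if $\RZ_i=(\RY_e\mid e\in E,\ i\in\xi(e))$ for a finite set $E$ of edges, non-empty sets $\xi(e)\subseteq V$, and independent variables $\RY_e$ with $H(\RY_e)>0$.

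\begin{Corollary}[{\cite[Theorem~4.3]{CMKZ}}]
\label{cor:hyp}
A hypergraphical source has $\RS=\RCO$ iff no $\xi(e)$ lies within a part of $\mcP^*$.
\end{Corollary}
\begin{proof}
See Appendix~\ref{app:nohelper}.
\end{proof}

\section{Extensions and Challenges}
\label{sec:challenge}

The proof never uses the assumption $S\subsetneq A$, and it uses $\CS=I_\lambda(\RZ_U|\RZ_D)$ only when passing to the limit. Consider any scheme with key rate $r_{\mathrm K}$ and discussion rate $R$, and any $(U,\lambda)$ as in the first two sentences of Theorem~\ref{thm:LB}. In \eqref{eq:key} and \eqref{eq:rate} below, take a subsequence along which $k_n\to r_{\mathrm K}$ and $(x_n,y_n)$ converges. This gives a $\RW$ with
\[
r_{\mathrm K}\le I_\lambda(\RZ_U|\RZ_D)-I_\lambda(\RZ_U|\RZ_D,\RW),
\qquad
R+r_{\mathrm K}\ge I(\RW\wedge\RZ_U|\RZ_D).
\]
For fixed $\lambda$, this is a counterpart with untrusted helpers of the total-rate bound in \cite{chan19}.

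We have not tightened \eqref{eq:intro}. It can be loose already for three users \cite{CMKZ,CMKZrate}. Also, the compactness step gives no speed of convergence in \eqref{eq:LB}, although everything before that step holds at each finite $n$.

\appendices
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Proofs for Section~\ref{sec:lowerbound}}
\label{app:main}

\subsection{Proof of Lemma~\ref{lem:Phi}}

(i) Apply the chain rule to each entropy in \eqref{eq:Phi}.

(ii) The subtracted entropies with $B\not\ni i$ vanish. The others are at most $H(\RM|\RG)$ each, and their weights add up to $1$ by \eqref{eq:lambda}.

(iii) By (i) and (ii), appending the $\RX_i$ to $\RM$ one at a time cannot decrease $\Phi$. Hence, by (i) again and $c\ge1$,
\[
\Phi(\RM|\RG)\le\Phi(\RX_U,\RM|\RG)=I_\lambda(\RX_U|\RG)+(1-c)H(\RM|\RG,\RX_U)\le I_\lambda(\RX_U|\RG).
\]

\subsection{Proof of Theorem~\ref{thm:LB}}

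\noindent\underline{The expansion:}
Form $\Phi$ from the users' observations $\RX_U$, and put $\RW_t:=(\RX_D,\RF,\RK,\RZ_U^{t-1})$. Then
\begin{align}
nI_\lambda(\RZ_U|\RZ_D)
&\utag{a}=I_\lambda(\RX_U|\RX_D)
\ \utag{b}\ge\ \Phi(\RF,\RK,\RZ_U^n|\RX_D)\notag\\
&\utag{c}=\sum_{j=1}^m\Phi(\RF_j|\RX_D,\RF^{j-1})+\Phi(\RK|\RX_D,\RF)+\sum_{t=1}^n\Phi(\RZ_{Ut}|\RW_t)\notag\\
&\utag{d}\ge 0+\big[H(\RK|\RX_D,\RF)-c\,(1+p_n\log|K|)\big]+\sum_{t=1}^nI_\lambda(\RZ_{Ut}|\RW_t).
\label{eq:chain}
\end{align}
For (a), note that for every $B\subseteq U$,
\[
H(\RX_B|\RX_D,\RX_{U\setminus B})=nH(\RZ_B|\RZ_D,\RZ_{U\setminus B})+\sum_{i\in B}H(\RN_i),
\]
and the terms $H(\RN_i)$ cancel in \eqref{eq:I} by \eqref{eq:lambda}. Steps (b) and (c) are parts (iii) and (i) of Lemma~\ref{lem:Phi}. Step (d) is term by term:
\begin{itemize}
\item \emph{Messages.} Every sender lies in $U\cup D$, and $\RX_D$ is conditioned on. So Lemma~\ref{lem:Phi}(ii) applies.
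\item \emph{Key.} If $\lambda(B)>0$, then $U\setminus B$ contains an active user. So $H(\RK|\RX_D,\RF,\RX_{U\setminus B})\le1+p_n\log|K|$ by Fano's inequality.
\item \emph{Samples.} Since $\RX_{U\setminus B}$ determines $\RZ_{(U\setminus B)t}$, we have $H(\RZ_{Ut}|\RW_t,\RX_{U\setminus B})\le H(\RZ_{Bt}|\RW_t,\RZ_{(U\setminus B)t})$.
\end{itemize}

Now write
\[
k_n:=\frac1n\log|K|,\qquad
x_n:=\frac1n\sum_{t=1}^nH(\RZ_{Ut}|\RW_t),\qquad
y_n:=\frac1n\sum_{t=1}^nI_\lambda(\RZ_{Ut}|\RW_t).
\]
By \eqref{eq:secrecy}, inequality \eqref{eq:chain} reads
\begin{equation}
(1-cp_n)\,k_n+y_n\le I_\lambda(\RZ_U|\RZ_D)+\epsilon_n+c/n.
\label{eq:key}
\end{equation}
Also, $nx_n=H(\RZ_U^n|\RX_D,\RF,\RK)\ge H(\RZ_U^n|\RX_D)-H(\RF,\RK|\RX_D)$, and so
\begin{equation}
\frac1nH(\RF|\RX_D)\ge H(\RZ_U|\RZ_D)-x_n-k_n.
\label{eq:rate}
\end{equation}

\medskip\noindent\underline{The limit:}
By hypothesis, the right side of \eqref{eq:key} tends to $\CS=\liminf k_n$. Since $p_n\to0$, and $y_n\ge0$ by Lemma~\ref{lem:Phi}(iii) applied to $\RZ_{Ut}$, this forces $k_n\to\CS$ and $y_n\to0$.

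For a distribution $Q$ on the alphabet of $\RZ_{U\cup D}$, let
\[
v(Q):=\big(Q,\ H(\RZ_U|\RZ_D),\ I_\lambda(\RZ_U|\RZ_D)\big),
\]
with the last two entries evaluated under $Q$. The map $v$ is continuous on a simplex. The convex hull $\mathcal C$ of its image is therefore compact, as is the convex hull of any compact set in $\mathbb R^d$ \cite[Theorem~17.2]{rockafellar70}. Choosing $\RW$ is the same as writing the true distribution $P$ of $\RZ_{U\cup D}$ as a finite mixture $\sum_wP_\RW(w)Q_w$, and then
\[
\sum_wP_\RW(w)\,v(Q_w)=\big(P,\ H(\RZ_U|\RZ_D,\RW),\ I_\lambda(\RZ_U|\RZ_D,\RW)\big).
\]
So the points of $\mathcal C$ with first entry $P$ are exactly the triples of this form.

Each $\RW_t$ gives such a point, because $\RZ_{(U\cup D)t}$ has distribution $P$ and $\RW_t$ determines $\RZ_{Dt}$. By convexity, $(P,x_n,y_n)\in\mathcal C$. By compactness, $(P,x,0)\in\mathcal C$ for $x:=\limsup x_n$. Hence some $\RW$ has $I_\lambda(\RZ_U|\RZ_D,\RW)=0$ and $H(\RZ_U|\RZ_D,\RW)=x$. Finally, by \eqref{eq:rate} and \eqref{eq:J},
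\[
\liminf_{n\to\infty}\frac1nH(\RF|\RX_D)\ge H(\RZ_U|\RZ_D)-x-\CS
=I(\RW\wedge\RZ_U|\RZ_D)-\CS\ge\JW(\RZ_U|\RZ_D)-\CS,
\]
which is \eqref{eq:LB}.\hfill$\square$

\section{Proofs for Section~\ref{sec:nohelper}}
\label{app:nohelper}

\subsection{Proof of Corollary~\ref{cor:nohelper}}

Take $U=V$, and give weight $1/(|\mcP^*|-1)$ to each set $V\setminus C$ with $C\in\mcP^*$. Then
\[
I_\lambda(\RZ_V|\RW)=\frac1{|\mcP^*|-1}\Big[\sum_{C\in\mcP^*}H(\RZ_C|\RW)-H(\RZ_V|\RW)\Big].
\]
This equals $\CS$ for constant $\RW$ by Proposition~\ref{pro:known}. It vanishes exactly when the $\RZ_C$ are independent given $\RW$. So Theorem~\ref{thm:LB} gives the first inequality in \eqref{eq:nohelper}. For such a $\RW$,
\[
H(\RZ_V|\RW)=\sum_{C\in\mcP^*}H(\RZ_C|\RW,\RZ_{V\setminus C})\le\sum_{C\in\mcP^*}H(\RZ_C|\RZ_{V\setminus C}),
\]
which gives the second, as $\RCO=H(\RZ_V)-I(\RZ_V)$. The last claim follows from $\RS\le\RCO$.\hfill$\square$

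\subsection{Proof of Corollary~\ref{cor:hyp}}

Here $H(\RZ_C|\RZ_{V\setminus C})=\sum_{e:\,\xi(e)\subseteq C}H(\RY_e)$, so sufficiency follows from Corollary~\ref{cor:nohelper}.

For necessity we spell out the edge-thinning argument used in \cite{CMKZ}, which comes from \cite{chan16,mukherjee16}. Suppose $\xi(e)$ lies within a part of $\mcP^*$, and hence within a part of every optimal partition. Let $\RZ'_V$ be a block of $\ell$ samples of $\RZ_V$, from which the users delete one sample of $\RY_e$. If $\xi(e)$ meets $\nu$ parts of a partition $\mcP$, then
\[
I_\mcP(\RZ'_V)=\ell\,I_\mcP(\RZ_V)-\frac{\nu-1}{|\mcP|-1}H(\RY_e).
\]
For an optimal $\mcP$, we have $\nu=1$ and this equals $\ell\,\CS$. For the finitely many other $\mcP$, it exceeds $\ell\,\CS$ once $\ell$ is large. Thus $I(\RZ'_V)=\ell\,\CS$ for large $\ell$, and a capacity-achieving scheme for $\RZ'_V$, run on $\lfloor n/\ell\rfloor$ blocks, is $\CS$-achieving for $\RZ_V$. By Proposition~\ref{pro:known} applied to $\RZ'_V$,
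\[
\RS\le\frac1\ell\big[H(\RZ'_V)-\ell\,\CS\big]=\RCO-\frac{H(\RY_e)}\ell<\RCO,
\]
so omniscience is not optimal.\hfill$\square$

\end{document}
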